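\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mproposition}[mtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Inte}{Int}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dist}{dist}

\title[Minimal analytic models on noncompact surfaces]{Minimal analytic models of measure preserving flows on noncompact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37E35; 37A10; 37A20; 37E05.}
\keywords{Flow, Surface, Minimality, Unique ergodicity, Kakutani equivalence, Circle exchange transformations}

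\begin{document}

\begin{abstract}
We study which measure preserving flows are isomorphic to a minimal, area preserving, real analytic flow on a given noncompact surface with a given area. On a surface of infinite genus, orientable or not, they are exactly the aperiodic conservative flows of the right total mass. On a minimal surface of finite genus the ergodic ones are exactly the loosely Kronecker flows of that mass. If the surface is orientable of genus $g$, the general ones are the disjoint unions of at most $g$ loosely Kronecker flows. In all cases the model of an ergodic flow can be chosen uniquely ergodic.
\end{abstract}

\maketitle

\section{Introduction}

A flow is called minimal when each of its orbits is dense. Beni\`ere \cite{Be} showed in 1998 that every noncompact orientable surface of positive genus carries such a flow. Esp\'in Buend\'ia, Peralta-Salas and Soler L\'opez \cite{EPS} then settled the case of finite genus $g$. They proved that a noncompact surface which is orientable with $g\geq1$, or nonorientable with $g\geq4$, has a complete analytic vector field which is minimal and preserves some area, and that the remaining surfaces of finite genus have no minimal vector field. They also built a nonorientable example of infinite genus and conjectured that all such surfaces carry minimal flows. These results concern existence. The aim of this paper is to describe the ergodic behaviour that such vector fields can have, with the surface and the area both fixed in advance.

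Surfaces are connected, second countable, without boundary and real analytic. An \emph{area} is a positive analytic density, which we also regard as a measure. A \emph{measure preserving flow} $\Psi=(Y,\nu,\psi_t)$ is a Borel flow on a standard Borel space with a nonzero $\sigma$-finite invariant measure. It is \emph{aperiodic} if the fixed and periodic points form a null set, and \emph{conservative} if almost every point of each Borel set returns to that set at arbitrarily large times. It is \emph{loosely Kronecker} if it is isomorphic to a special flow over an irrational rotation endowed with a multiple of Lebesgue measure. The roof is any positive measurable function, integrable or not.

A \emph{minimal model} of $\Psi$ on a surface $S$ with an area $\mu$ is a complete analytic vector field which is minimal, preserves $\mu$, and whose flow on $(S,\mu)$ is isomorphic to $\Psi$ modulo null sets. The model is \emph{uniquely ergodic} if every invariant measure which is finite on compact sets is a multiple of $\mu$. Our first result deals with the surfaces in the main theorem of \cite{EPS}.

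\begin{mtheorem}\label{T:finite}
Let $S$ be a noncompact surface of finite genus $g$, either orientable with $g\geq 1$ or nonorientable with $g\geq4$. Let $\mu$ be an area on $S$ and let $\Psi$ be a measure preserving flow with $\nu(Y)=\mu(S)\leq\infty$.
\begin{enumerate}
\item If $\Psi$ is ergodic, it has a minimal model on $(S,\mu)$ if and only if it is loosely Kronecker. The model can then be chosen uniquely ergodic.
\item If $S$ is orientable, $\Psi$ has a minimal model on $(S,\mu)$ if and only if it is a disjoint union of at most $g$ loosely Kronecker flows.
\end{enumerate}
\end{mtheorem}

The necessity reduces to classical facts on interval exchanges \cite{Ka,KS,ORW}. For the sufficiency we start from known minimal foliations, which in the nonorientable case are those of \cite{EPS,LS}, and we replace a measurable time change by a cohomologous one. This idea goes back to Ko\v{c}ergin \cite{Ko} and to Ornstein and Smorodinsky \cite{OS}, who regularized integrable time changes. Here the result has to be analytic, complete and adapted to $\mu$.

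When the genus is infinite, only the obvious obstructions remain.

\begin{mtheorem}\label{T:infinite}
Let $S$ be any surface of infinite genus, let $\mu$ be an area on $S$ and let $\Psi$ be a measure preserving flow with $\nu(Y)=\mu(S)\leq\infty$. Then $\Psi$ has a minimal model on $(S,\mu)$ if and only if it is aperiodic and conservative. If $\Psi$ is moreover ergodic, the model can be chosen uniquely ergodic.
\end{mtheorem}

The closest earlier result is due to Arnoux, Ornstein and Weiss \cite{AOW}, who realized aperiodic probability preserving flows as $C^\infty$ flows on open surfaces. Lindsey and Trevi\~no \cite{LT} gave flat models for flows of finite entropy. In both works the surface is produced by the construction, and there is no claim that every orbit is dense. The last assertion of Theorem~\ref{T:infinite} is a version on a prescribed surface of the Jewett--Krieger theorem for flows \cite{DE}. For instance, every surface of infinite genus carries minimal, uniquely ergodic, analytic Bernoulli flows of any entropy in $(0,\infty]$.

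The horocycle flow of a compact hyperbolic surface is mixing and loosely Kronecker \cite{Ra}. Applying the two theorems to it, or to a special flow over an irrational rotation with a nonintegrable roof, gives the following statement. It contains the existence theorems of \cite{Be,EPS} and the conjecture of \cite{EPS}.

\begin{corollary}
Let $S$ be a noncompact surface, orientable of genus $1\leq g\leq\infty$ or nonorientable of genus $4\leq g\leq\infty$. Every area on $S$ is preserved by a complete analytic vector field which is minimal and uniquely ergodic. If the area is finite, the vector field can also be taken mixing.
\end{corollary}

Theorem~\ref{T:infinite} rests on a result about exchanges of infinitely many arcs, possibly with flips. The terminology is explained in Section~\ref{S:exch}.

\begin{mproposition}\label{P:main}
Let $S$ be a surface of infinite genus and let $\Psi$ be aperiodic and conservative. There are a minimal isometric exchange $T$ whose suspension is homeomorphic to $S$, and a function $r\geq1$ constant on each exchanged arc, such that $\Psi$ is isomorphic to the special flow with roof $r$ over $T$, endowed with a multiple of Lebesgue measure. If $\Psi$ is ergodic, $T$ can be chosen uniquely ergodic.
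\end{mproposition}

One case is left open. We do not determine which nonergodic flows have minimal models on a nonorientable surface of finite genus.

The paper is organized in the following way. Section~\ref{S:prel} collects facts on surfaces and special flows. Section~\ref{S:exch} introduces exchanges and their suspensions, and shows how to add planar ends. Proposition~\ref{P:main} is proved in Section~\ref{S:inf}. Section~\ref{S:fields} turns special flows over exchanges into analytic vector fields, and Section~\ref{S:proofs} contains the proofs of the two theorems.

\section{Preliminary results: open surfaces and special flows}\label{S:prel}

For a noncompact surface $S$, let $E(S)\supset E'(S)\supset E''(S)$ be the compact totally disconnected spaces of all ends, of nonplanar ends and of nonorientable ends. There are four \emph{orientability classes}. A surface is orientable, or infinitely nonorientable if $E''(S)\neq\emptyset$, or else even or odd according to the parity of the nonorientable genus of its large compact subsurfaces.

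\begin{theorem}[Ker\'ekj\'art\'o, Richards \cite{Ri}]\label{T:richards}
Two noncompact surfaces with the same genus, the same orientability class and homeomorphic triples $(E,E',E'')$ are homeomorphic.
\end{theorem}

Removing a closed totally disconnected set $Z$ from $S$ does not change the genus, the orientability class, $E'$ or $E''$. The new space of ends is $Z\cup E(S)$, viewed inside the end compactification of $S$.

Every surface has a proper analytic embedding in some $\R^N$ \cite{Gr}. Hence analytic maps between surfaces, and analytic functions, are dense in the strong $C^k$ topologies, and homeomorphic surfaces are analytically diffeomorphic (see \cite[Chapter~2]{Hi}). An end has \emph{infinite area} if all its neighbourhoods do. The next lemma is the analytic form of a theorem of Greene and Shiohama. It is proved in Appendix~\ref{A:moser}.

\begin{lemma}\label{L:moser}
If two areas on a noncompact surface have the same total mass and the same ends of infinite area, then an analytic diffeomorphism takes one to the other.
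\end{lemma}

A \emph{cross-section} of $\Psi$ is a Borel set $\Sigma$ which almost every orbit visits at a discrete set of times, unbounded in both directions. It represents $\Psi$ as a special flow over the return map, which preserves a \emph{transverse measure} $\kappa$. We discard invariant null sets without comment, and we use the following standard facts.

\begin{itemize}
\item[(F1)] (Rokhlin.) Let $R$ be an aperiodic automorphism of a standard finite measure space $(\Sigma,\kappa)$, and let $W$ meet almost every orbit. For each $M$ there is $B\subset W$ which meets almost every orbit and has return times at least $M$. In particular $\kappa(B)\leq\kappa(\Sigma)/M$.
\item[(F2)] An aperiodic conservative flow has a cross-section with return times at least $2$ \cite{AK,Kr}. Its transverse measure can be taken finite. Indeed, split the section into countably many invariant parts, each swept out by a set of finite measure, and shrink these sets by (F1) until their measures are summable.
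\item[(F3)] Write $r\sim r'$ if $r-r'=w-w\circ R$ almost everywhere for some measurable $w$. Positive functions $r\sim r'$ give isomorphic special flows over $R$, and so have the same integral.
\item[(F4)] Consider an exchange of finitely many intervals, with or without flips, and a nonatomic ergodic invariant probability $\beta$. This system has finite rank, as the towers over a short interval show \cite[Lemma~14.5.7]{KH}. It is therefore Kakutani equivalent to every irrational rotation \cite{ORW} (see also \cite{KS}). Thus the special flows over it, endowed with multiples of $\beta$, are up to isomorphism exactly the loosely Kronecker flows.
\end{itemize}

We shall also need the classical filling scheme.

\begin{lemma}\label{L:fill}
Let $R$ preserve a probability $\lambda$ with finitely many ergodic components. Let $e$ be a measurable function with integrable negative part and with positive integral on each component. Then there is a measurable $v\geq0$ with $e+v-v\circ R\geq0$. If $e\geq c-e_0$ for a constant $c>0$ and a function $e_0\geq0$, then $\lambda\{v>0\}\leq\|e_0\|_1/c$.
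\end{lemma}

\begin{proof}
The function $v=\sup_{k\geq0}\bigl(-\sum_{j<k}e\circ R^j\bigr)$ is finite by the ergodic theorem, and $v=\max(0,v\circ R-e)$. Where $v>0$, some Birkhoff average of $e_0$ exceeds $c$. The maximal inequality gives the bound.
\end{proof}

\section{Generalized circle exchange transformations}\label{S:exch}

\subsection{Definitions}
Let $C=\R/\Z$, with Lebesgue measure $\lambda$. An \emph{exchange} is a homeomorphism $T:D\to T(D)$ between proper nonempty open subsets of $C$ (compare \cite{GHL}; we do not ask $D$ to be dense). Its \emph{bands} are its restrictions to the components of $D$. It is \emph{isometric} if each band has slope $1$ or $-1$. The \emph{orbit} of $x$ consists of those points $T^kx$, $k\in\Z$, which are defined. An orbit may have a first point, lying outside $T(D)$, and a last point, lying outside $D$.

We call $T$ \emph{minimal} if all its orbits are dense. A measure $\beta$ on $C$ is \emph{invariant} if $\beta(TA)=\beta(A)$ for all Borel $A\subset D$. We call $T$ \emph{uniquely ergodic} if it has exactly one invariant probability.

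\begin{lemma}\label{L:basic}
Let $\beta\neq0$ be a finite invariant measure of a minimal exchange $T$. Then $\beta$ has no atoms and has full support. The sets $C\setminus D$ and $C\setminus T(D)$ are null, and almost every point has both semiorbits dense. After conjugation by a homeomorphism of $C$, the measure $\beta$ is a multiple of $\lambda$ and $T$ is isometric.
\end{lemma}

\begin{proof}
Orbits are infinite, so there are no atoms. For the same reason all negative iterates are defined on $C\setminus D$. The sets $T^{-j}(C\setminus D)$, $j\geq0$, are disjoint and of equal measure, hence null. The same argument applies to $T^{-1}$. The iterates of any open arc cover $C$, so the arc has positive measure. By Poincar\'e recurrence, almost every orbit visits it infinitely often in both directions. Finally, conjugate by the distribution function of $\beta/\beta(C)$.
\end{proof}

\subsection{The suspended surface}
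The \emph{suspension} $S_T$ is obtained from
\[
\bigl(C\times(0,1)\bigr)\cup\bigl(D\times\{1\}\bigr)\cup\bigl(T(D)\times\{0\}\bigr)
\]
by identifying $(x,1)$ with $(Tx,0)$. It is a noncompact surface, and conjugate exchanges have homeomorphic suspensions. If $T$ is isometric, then $S_T$ is analytic and carries the vector field $X_T=\partial/\partial t$ and the $X_T$-invariant area $\omega_T=|dx\,dt|$. For compact $A\subset D$ and $0<\rho<1/2$, put
\begin{equation}\label{E:K}
K(A,\rho)=\bigl(C\times[\rho,1-\rho]\bigr)\cup\bigl(A\times[1-\rho,1]\bigr)\cup\bigl(T(A)\times[0,\rho]\bigr).
\end{equation}
These sets are compact, and each compact subset of $S_T$ lies in one of them.

As in \cite{Be,EPS}, planar ends are added by deleting a set which meets each orbit at most once.

\begin{lemma}\label{L:punct}
Let $S$ be a noncompact surface and let $E_0\subset E(S)$ be a nonempty closed set containing $E'(S)$. Let $T$ be a minimal isometric exchange such that $S_T$ has the genus and orientability class of $S$, and has $(E_0,E'(S),E''(S))$ as its triple of ends. Then $T$ has a restriction $T^*$ to an open set of full measure which is minimal, has the same finite invariant measures as $T$, and has suspension homeomorphic to $S$.
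\end{lemma}

\begin{proof}
Write $E(S)\setminus E_0$ as a disjoint union of nonempty compact open sets $E_j$, whose diameters tend to $0$ if there are infinitely many. Let $e_j\in E_0$ be a point closest to $E_j$. Since $D$ and $T(D)$ are dense, every component of the complement of a set \eqref{E:K} meets $D\times\{1\}$. So there are open arcs $J_j\subset D$ such that $J_j\times\{1\}$ is within distance $1/j$ of $e_j$, for a fixed metric on the end compactification of $S_T$.

The points with both semiorbits dense form a $G_\delta$ set $\Omega$, which is dense by Lemma~\ref{L:basic}. The orbit relation is a countable union of segments, so it is meagre in $C\times C$. Following Mycielski \cite{My}, we find disjoint Cantor sets $Q_j\subset J_j\cap\Omega$ whose union meets each orbit at most once. To do so, run the usual constructions by nested arcs simultaneously, starting the $j$th at step $j$. At step $n$, shrink the finitely many arcs so that they are disjoint, and so that they and the products of two distinct ones miss the first $n$ of the nowhere dense sets to be avoided.

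Embed $E_j$ in $Q_j$ with image $Z_j$, and put $Z=\bigcup Z_j$. Together with the identity of $E_0$, these embeddings define an injective map of $E(S)$ into the end compactification of $S_T$. It is continuous by the choice of $e_j$ and $J_j$, so it is an embedding. Hence $Z\times\{1\}$ is closed in $S_T$ and totally disconnected. Its complement is the suspension of $T^*=T|_{D\setminus Z}$, and is homeomorphic to $S$ by Theorem~\ref{T:richards}.

An orbit of $T^*$ is an orbit of $T$ or one of the two dense halves of an orbit through $Z$. Thus $T^*$ is minimal. The remaining claims follow from Lemma~\ref{L:basic} applied to $T^*$.
\end{proof}

\section{Infinite exchange transformations and proof of Proposition~\ref{P:main}}\label{S:inf}

The exchange will be an increasing union of exchanges with finitely many bands and finite orbits. We describe these in Subsection~\ref{SS:stages} and show how to extend them in Subsection~\ref{SS:ext}. In Subsection~\ref{SS:til} we code $\Psi$ by their orbits, and in Subsection~\ref{SS:limit} we pass to the limit. The coding overwrites a small part of each long block with a dense word, a familiar device in the construction of minimal models (see \cite{We}). The bands are arbitrary homeomorphisms until the very end, when Lemma~\ref{L:basic} makes them isometric.

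\subsection{Stages and faces}\label{SS:stages}
Suppose that $T$ has finitely many bands, that the closures of their domains are disjoint closed arcs, and that the same holds for their images. Then $T$ extends to $\Cl D$, although orbits will always refer to the open domain $D$. The components of $C\setminus D$ are the \emph{exit gaps}, and those of $C\setminus T(D)$ are the \emph{entrance gaps}. A finite nonperiodic orbit \emph{starts at a corner} if its first point is an endpoint of an entrance gap. It \emph{ends at a corner} if its last point is an endpoint of an exit gap. It is \emph{regular} if it does neither.

\begin{definition}
Such an exchange is a \emph{stage} if its orbits are nonperiodic and of bounded cardinality, and no orbit both starts and ends at a corner. In addition, each band of a stage has a \emph{weight} in $[1,\infty)$. We write $r(x)$ for the weight of the band defined at $x$.
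\end{definition}

All but finitely many orbits of a stage are regular. A \emph{column} is a family $(O_t)$ of regular orbits, indexed by a compact interval, whose first points run homeomorphically over a closed arc. These orbits cross the same bands in the same order, so a column is a finite union of disjoint closed arcs, its \emph{levels}. Every regular orbit is interior to columns with arbitrarily short levels. Distinct regular orbits have disjoint columns around them.

\begin{lemma}\label{L:rho}
For every stage there is $\rho>0$ such that no orbit starts within distance $\rho$ of an endpoint of an entrance gap and ends within distance $\rho$ of an endpoint of an exit gap.
\end{lemma}

\begin{proof}
Otherwise there are orbits with the same number $q+1$ of points, whose first points tend to an endpoint $b$ of an entrance gap and whose last points tend to some $a\in\partial D$. For $j<q$, the point $T^jb$ lies in $\Cl D$ whenever it is defined. So the orbit of $b$ either stops in $\partial D$ after fewer than $q$ steps or reaches $T^qb=a$. In both cases it starts and ends at a corner.
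\end{proof}

For each $a\in\partial D$, link the exit gap with endpoint $a$ to the entrance gap with endpoint $Ta$. Every gap has two links, so the gaps fall into cycles, which we call \emph{faces}. Travel once around a face, crossing each gap from one endpoint to the other. Orient the exit gaps in the direction of travel and the entrance gaps against it. Near each linked endpoint, $T$ preserves these orientations, extended slightly beyond the gaps. This property determines the orientations up to a common reversal, and we call them \emph{coherent}.

A stage $T'$ is an \emph{extension} of a stage $T$ if it is obtained by adding bands, each going from an exit gap to an entrance gap of the same face of $T$. A new band is \emph{twisted} if it reverses the coherent orientations of that face of $T$. Each face of $T'$ is contained in a face of $T$.

A \emph{word} is a sequence $w=a_1\cdots a_m$ of regular orbits, its \emph{letters}, such that $a_j$ ends in the face where $a_{j+1}$ starts. It comes with \emph{waiting times} $s_1,\dots,s_{m-1}\geq1$, equal to $1$ unless specified. Its \emph{duration} is
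\[
|w|=\sum_j|a_j|+\sum_js_j,\qquad\text{where } |a|=\sum_{x\in a\cap D}r(x).
\]
We write $\#w$ for its number of points and $\delta_w$ for the uniform probability on them, counting multiplicities. Note that $\#w\leq|w|+1$. A stage is \emph{connected} if there is a word from any face to any face.

In an extension, an \emph{$\eta$-copy} of $w$ is a piece of orbit made of orbits $a_1',\dots,a_m'$ of $T$, joined by bands of weights $s_1,\dots,s_{m-1}$, where $a_j'$ and $a_j$ lie in a common column with levels shorter than $\eta$.

Probabilities on $C$ are compared by the distance $\sup_f|\int f\,d\beta-\int f\,d\beta'|$, where $f$ ranges over the $1$-Lipschitz functions. This distance is bounded by $1$ and its balls are convex.

\subsection{Extending a stage}\label{SS:ext}

\begin{lemma}\label{L:ext}
Let $T$ be a connected stage, $F_0$ a face and $\eta>0$. Let $z,w_1,\dots,w_p$ be words from $F_0$ to $F_0$, repetitions allowed. Assume that the points of $z$ are $\eta$-dense in $C$ and that each $w_i$ ends with $z$. Let $\mathcal N$ be a set of faces, and select at most one face $F_*$. Then $T$ has a connected extension $T'$ with the following properties.
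\begin{itemize}
\item[(a)] There are distinct regular orbits of $T'$ which are $\eta$-copies of $w_1,\dots,w_p$. They all start and end in one face $F_0'$.
\item[(b)] Every orbit of $T'$ is $2\eta$-dense.
\item[(c)] The face $F_*$ contains exactly two faces of $T'$ and at least two new bands. Any other face of $T$ contains exactly one face of $T'$ and at least one new band. A face of $T$ contains a twisted new band if and only if it belongs to $\mathcal N$.
\item[(d)] If $\delta_z$ and all the $\delta_{w_i}$ are within $\eta$ of a probability $\beta$, then $\delta_O$ is within $3\eta$ of $\beta$ for every orbit $O$ of $T'$.
\end{itemize}
\end{lemma}

\begin{proof}
Throughout the proof, twisting refers to the faces of $T$, and new bands have weight $1$ unless specified. For each face $F$ choose words $u_F$ from $F$ to $F_0$ and $u_F'$ from $F_0$ to $F$. We call $u_Fz^N$ and $z^Nu_F'$ the \emph{absorbing words}. The integer $N$ is fixed below.

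\smallskip
\emph{Step 1: copying.} Let $v$ run over the list of the $w_i$ and the absorbing words. Around the $j$th letter of $v$ take a column with levels shorter than $\eta$, and inside it a column $(O^{v,j}_t)_{|t|\leq1}$. Choose the latter columns pairwise disjoint. For consecutive letters, add a band taking the last point of $O^{v,j}_t$ to the first point of $O^{v,j+1}_t$ for $|t|<1/(j+1)$. Its weight is the $j$th waiting time of $v$. Reversing the parameters successively where needed, we make these bands untwisted. Call the result $T^1$.

The widths of the bands decrease with $j$, so an orbit of $T^1$ is either an orbit of $T$ or has the form $O^{v,1}_t\cdots O^{v,j}_t$. An orbit starting at a new corner is some $O^{v,j+1}_t$ with $|t|=1/(j+1)$, and it does not end at a corner. An orbit starting at an old corner misses all the columns, so it does not end at a corner either. Hence $T^1$ is a stage.

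Every orbit of $T^1$ consists of some $\eta$-copies of $z$ and at most $\ell$ other points, where $\ell$ does not depend on $N$. We fix $N\geq3\ell/\eta$. For $t$ near $0$ the orbits through $O^{v,1}_t$ are regular $\eta$-copies of the whole word $v$. They give a column of $T^1$, which we reparametrize as $(Q^v_t)_{|t|\leq3}$.

\smallskip
\emph{Step 2: absorbing the other orbits.} Take $\rho$ as in Lemma~\ref{L:rho} for $T^1$. Make it smaller than the distances from the first and last points of the $Q^v_t$ to the endpoints of their gaps. Consider the following two sets.
\begin{itemize}
\item $P^-$ consists of the points of the entrance gaps of $T^1$ at distance greater than $\rho$ from the endpoints, except for the first points of the $Q^v_t$ with $|t|\leq1$.
\item $P^+$ consists of the points of the exit gaps of $T^1$ at distance greater than $\rho$ from the endpoints, except for the last points of the $Q^v_t$ with $|t|\leq2$.
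\end{itemize}
Each is a finite union of open arcs whose closures are disjoint and interior to the gaps. To all these arcs $J$ assign pairwise disjoint closed intervals $\Lambda_J\subset(0,1)$. Suppose that $J$ lies in the face $F$ of $T$. If $J$ is a component of $P^+$, add an untwisted band from $J$ onto the first points of the $Q^v_t$, $t\in\Inte\Lambda_J$, where $v=u_Fz^N$. If $J$ is a component of $P^-$, add an untwisted band onto $J$ from the last points of the $Q^v_t$, $t\in\Inte\Lambda_J$, where $v=z^Nu_F'$. Call the result $T^2$.

Let $O$ be an orbit of $T^1$ other than the $Q^v_t$ with $|t|<1$. If $O$ starts in $P^-$, it is now preceded by exactly one orbit of $T^1$, a copy of an absorbing word, and the resulting orbit does not start at a corner. This is because the $\Lambda_J$ are disjoint and lie in $(0,1)$. The symmetric statement holds if $O$ ends in $P^+$. If neither happens, the choice of $\rho$ forces $O=Q^v_t$ with $|t|=1$. This orbit is unchanged and does not end at a corner. Finally, an orbit $Q^v_t$ with $|t|<1$ which has not been attached to another one cannot both start and end at a corner, again because the $\Lambda_J$ are disjoint. So $T^2$ is a stage, and the $Q^v_0$ are regular orbits of it.

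We have also shown that each orbit of $T^2$ is either a copy of some $w_i$, or a union of at most three orbits of $T^1$ one of which is a copy of an absorbing word. In the second case it consists of at least $N$ copies of $z$ and at most $3\ell$ other points. Therefore $T^2$ satisfies (b) and (d). So does every stage containing $T^2$, since its orbits are unions of orbits of $T^2$.

\smallskip
\emph{Step 3: adjusting the faces.} Take an exit gap and an entrance gap of the current stage, lying in one face of $T$. Choose two disjoint columns which avoid the $Q^v_0$, the first ending in the exit gap and the second starting in the entrance gap. Add a band, with either orientation, from the interior of the last level of the first column onto the interior of the first level of the second. We call it a \emph{thin band}. The result is again a stage. If the two gaps belonged to different faces of the current stage, the two cycles are cut open and joined into one, and the other faces are unchanged.

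Add one thin band in each face $F$ of $T$, twisted if and only if $F\in\mathcal N$. Then, as long as some face of $T$ contains two faces of the current stage, merge them by an untwisted thin band. In the end each face $F$ of $T$ contains exactly one face $F'$. The orbits $Q^v_0$ of the absorbing words show that this stage is connected.

If $F_*$ was selected, choose a column which crosses a thin band in $F_*$, and remove from the domain one level lying in that band. The band splits in two. The two new gaps form a face by themselves, and the other faces are unchanged. Each orbit of the column is cut into two orbits, each of which keeps one end away from the corners. So we still have a stage, and it contains $T^2$. It is connected, since an interior orbit of the column gives regular orbits into and out of the new face. Now (c) holds, and the orbits $Q^{w_i}_0$ give (a).
\end{proof}

\subsection{Tiling the flow}\label{SS:til}
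Fix an aperiodic conservative flow $\Psi$ and a probability $\Prob$ equivalent to $\nu$. By \cite{Va} we may assume that $Y$ is an invariant Borel subset of a continuous flow on a compact metric space.

Let $T$ be a stage with a distinguished face $F_0$. A \emph{tiling} by $(T,F_0)$ consists of a cross-section $\Sigma$ of finite transverse measure $\kappa$ and a Borel map $b\mapsto a(b)$ from $\Sigma$ to a finite set of regular orbits from $F_0$ to $F_0$. We require that the return time of $b$ be at least $|a(b)|+2$. The half-open orbit segment from $b$ to its next return is a \emph{tile}, with \emph{letter} $a(b)$. If $a(b)=(x_0,\dots,x_q)$, this tile carries the \emph{marks}
\[
\psi_{r(x_0)+\dots+r(x_{i-1})}(b),\qquad 0\leq i\leq q,
\]
and the $i$th mark has \emph{label} $x_i$. The \emph{mass} of the tiling is $\int_\Sigma\#a\,d\kappa$. It equals the $\nu$-measure of the set of points $\psi_t(y)$ with $y$ a mark and $0<t<1$.

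\begin{lemma}\label{L:til}
Suppose given a tiling by $(T,F_0)$ with $T$ connected, an integer $n\geq0$, a number $0<\eta<1$, and $\mathcal N$, $F_*$ as in Lemma~\ref{L:ext}. Then there are a connected extension $T'$ satisfying \textup{(b)} and \textup{(c)}, a tiling by some $(T',F_0')$ of no larger mass, and a Borel set $Y'$ with $\Prob(Y')>1-\eta$, such that the following hold for $y\in Y'$.
\begin{itemize}
\item[(i)] The new tile of $y$ contains its old tile and the $n$ old tiles on each side. The marks of these old tiles correspond, in order, to consecutive marks of the new tile. Corresponding marks differ by less than $\eta$ both in time and in label.
\item[(ii)] Let the new tile of $y$ start at $b$, with $y=\psi_s(b)$. If a new tile with the same letter starts at $b'$, then $\dist(y,\psi_s(b'))<\eta$.
\end{itemize}
If $\Psi$ is ergodic, we can also arrange that the measures $\delta_O$ of all orbits of $T'$ lie in one ball of radius $3\eta$.
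\end{lemma}

\begin{proof}
Let $R$ be the return map of $\Sigma$. Since $T$ is connected, there is a word $z$ from $F_0$ to $F_0$ whose points are $\eta$-dense. If $\Psi$ is not ergodic, put $W=\Sigma$ and $L=1$. If it is ergodic, the uniform measure of the word $a(b)a(Rb)\cdots a(R^{j-1}b)$ converges to a fixed probability $\beta$ for almost every $b$. We then choose $L$ and a set $W$ of positive measure so that this measure is within $\eta/2$ of $\beta$ for $b\in W$ and $j\geq L$. Appending a long word of this kind to $z$, we also get $\delta_z$ within $\eta$ of $\beta$.

Fix an integer $k\geq|z|+2$, and take $B\subset W$ as in (F1) with $M\geq k+L$. The segment from $b\in B$ to the next point of $B$ is a \emph{block}. It consists of $m\geq M$ old tiles with letters $a_1,\dots,a_m$, starting at times $0=t_1<\dots<t_m$. Round each $t_j$ down to $t_j'\in\eta\Z$, and consider the word
\[
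w(b)=a_1\cdots a_{m-k}\,z,
\]
in which the waiting time after $a_j$ is $t'_{j+1}-t_j'-|a_j|>1$. In the ergodic case $\delta_{w(b)}$ is within $\eta$ of $\beta$.

The map $b\mapsto w(b)$ takes countably many values. Divide each of its level sets into finitely many Borel \emph{classes}, so that $\dist(\psi_tb,\psi_tb')<\eta$ for $0\leq t\leq t'_{m-k+1}+1$ whenever $b$ and $b'$ are in the same class. We keep finitely many classes. Let $Y'$ be the set of points which lie in the $j$th tile of a block of a kept class, for some $j$ with $n<j\leq m-k-n$.

The tiles which violate this inequality start in a set of $\kappa$-measure at most $(2n+k)\kappa(\Sigma)/M$. By absolute continuity, their union has $\Prob$-measure less than $\eta/2$ if $M$ is large. Keeping enough classes, we obtain $\Prob(Y')>1-\eta$.

Apply Lemma~\ref{L:ext} to the list formed by one word $w(b)$ for each kept class and by the word $z$. The new tiles are the blocks. A block of a kept class receives as its letter the copy belonging to that class, and every other block receives the copy of $z$. The last $k$ old tiles of a block last at least $2k\geq|z|+2$ and carry at least $k\geq\#z$ marks. Hence we have a tiling, and its mass has not increased. In a block of a kept class, the marks of the $j$th old tile, $j\leq m-k$, reappear displaced in time by $t_j-t_j'<\eta$. This gives (i). Property (ii) follows from the definition of the classes, and the last assertion follows from (d).
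\end{proof}

\subsection{Proof of Proposition~\ref{P:main}}\label{SS:limit}
Choose partitions $\mathcal P_n$ of $E'(S)$ into nonempty clopen sets, with mesh tending to $0$. We take $\mathcal P_0$ trivial, and obtain $\mathcal P_{n+1}$ from $\mathcal P_n$ by dividing at most one member in two.

Choose the first stage $T_0$ so that its domain and its image have disjoint closures, with weights $1$. If $S$ is of even class, $T_0$ has one band, of slope $-1$. If $S$ is of odd class, it has one band of slope $1$ and one of slope $-1$. Otherwise it has one band, of slope $1$. In each case there is a single face. By (F2) there is a tiling by $T_0$ whose only letter is a regular orbit with one point.

Suppose that we have a connected stage $T_n$, a tiling by it, and a bijection between its faces and $\mathcal P_n$. Choose $0<\eta_n<1$, with $\eta_n\leq\eta_{n-1}/2$ if $n\geq1$, so small that the following holds.
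\begin{itemize}
\item[($*$)] The letters of the $n$th tiling lie in pairwise disjoint columns of $T_n$, whose levels contain the closed $2\eta_n$-neighbourhoods of the corresponding points of the letters.
\end{itemize}
Let $\mathcal N$ consist of the faces whose sets meet $E''(S)$, and let $F_*$ correspond to the set being divided, if there is one. Lemma~\ref{L:til}, applied with $n$ and $\eta_n$, gives $T_{n+1}$, the next tiling and a set $Y_n'$. Property (c) matches the faces of $T_{n+1}$ with $\mathcal P_{n+1}$.

Let $T=\bigcup T_n$, with domain $D$ and weight function $r\geq1$. By (b), $T$ is minimal. An invariant probability of $T$ is invariant for $T_{n+1}$, so it is an average of the measures $\delta_O$ of the orbits of $T_{n+1}$. If $\Psi$ is ergodic, any two invariant probabilities are thus within $6\eta_n$ for all $n$, and there is at most one.

\smallskip
\emph{The isomorphism.} By the Borel--Cantelli lemma, the set $Y_\infty$ of points lying in $Y_n'$ for all large $n$ is conull. Fix $y\in Y_\infty$ and a large $n$. By (i), each mark of the $n$th tile of $y$ corresponds to a mark in every later tile of $y$. The times and the labels converge, and they move in total by less than $2\eta_n$. Consecutive marks stay consecutive, and further marks keep appearing on both sides. We obtain a bi-infinite sequence of limit marks $\psi_{s_i}(y)$ with labels $x_i$. By ($*$), each $x_i$ lies in the domain of the same band as its approximations, from some stage on. Therefore
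\[
x_{i+1}=Tx_i,\qquad s_{i+1}-s_i=r(x_i).
\]
Choose the indices so that $s_0\leq0<s_1$, and put $\Pi(y)=(x_0,-s_0)$. This is a point of the space of the special flow over $T$ with roof $r$. By (i), two points of $Y_\infty$ on one orbit eventually share their tiles, so they have the same limit marks. Hence $\Pi$ extends to an equivariant Borel map on the union of the orbits which lie almost entirely in $Y_\infty$. This union is invariant and conull.

We claim that $\Pi$ is injective. By equivariance it suffices to consider $y,y'\in Y_\infty$ with $\Pi(y)=\Pi(y')$. They have the same sequence $(s_i,x_i)$. For large $n$, condition ($*$) shows that the limit labels of the $n$th tile of $y$ form the $T_n$-orbit of $x_0$, and that this orbit lies in the column of the letter of the tile. The same is true for $y'$. So the two tiles have the same letter, and their first marks have the same index $i$. If they start at $b$ and $b'$, then $y=\psi_s(b)$ and $y'=\psi_{s'}(b')$ with $|s-s'|<4\eta_n$. By (ii), $\dist(y,\psi_{s-s'}(y'))<\eta_{n-1}$. Letting $n\to\infty$ gives $y=y'$.

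Thus $\Pi$ is an isomorphism onto the special flow endowed with the measure $\Pi_*\nu$. Being invariant, this measure has the form $\beta\times dt$ with $\beta\neq0$ invariant under $T$. If $y\in Y_\infty$ and $0<-s_0<1$, then for all large $n$ the point $y$ follows a mark of the $n$th tiling by a time in $(0,1)$. By Fatou's lemma, $\beta(C)$ is at most the mass of the first tiling, so it is finite.

\smallskip
\emph{The surface.} Let $A_n$ consist of one closed arc in the domain of each band of $T_n$, with $A_n\subset\Inte A_{n+1}$ and $\bigcup A_n=D$. The sets $K_n=K(A_n,2^{-n-2})$ exhaust $S_T$. Each is an annulus with one strip for each band of $T_n$, and it has one boundary circle for each face.

The complement of $K_n$ is a union of boxes, one around each gap of $T_n$. Linked boxes are glued together. Boxes of different faces are never glued, because every later band stays in a face of $T_n$. Hence the components $V_n(F)$ of $S_T\setminus K_n$ correspond to the faces $F$ of $T_n$. It follows that $E(S_T)$ is the inverse limit of the $\mathcal P_n$, which is $E'(S)$.

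Suppose that $F$ contains $c$ faces and $b$ new bands of $T_{n+1}$, so that $b\geq c$ by (c). The surface $K_{n+1}\cap\Cl V_n(F)$ is an annulus with $b$ strips, and it has $c+1$ boundary circles. Its Euler characteristic is $-b<1-c$, so it is not planar. Thus all ends of $S_T$ are nonplanar.

If the set of $F$ meets $E''(S)$, then $F$ receives a twisted band and $V_n(F)$ is nonorientable. Otherwise no face inside $F$ ever receives a twisted band. By induction, the coherent orientations of $F$ then restrict to coherent orientations of all these faces, and they are preserved by all later bands in $F$. Together with $\partial/\partial t$ they orient $V_n(F)$. Hence $E''(S_T)=E''(S)$. If this set is empty, then $S_T\setminus K_0$ is orientable and is attached to $K_0$ along one circle. In our three cases, $K_0$ is respectively nonorientable of genus $2$, nonorientable of genus $3$, or orientable. So $S_T$ always has the orientability class of $S$.

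Finally, conjugate $T$ as in Lemma~\ref{L:basic}, and apply Lemma~\ref{L:punct} with $E_0=E'(S)$. \qed

\section{Building analytic vector fields from exchange transformations}\label{S:fields}

Call a function on $C$ \emph{almost continuous} if its restriction to some set of full measure is continuous. For a minimal isometric exchange $T$, this property is preserved by sums, by uniform limits and by composition with $T^{\pm1}$. An almost continuous $q\geq0$ agrees almost everywhere with the lower semicontinuous function $x\mapsto\sup_{U\ni x}\operatorname{ess\,inf}_Uq$, where $U$ is open. So $q$ is almost everywhere an increasing limit of nonnegative continuous functions.

\begin{proposition}\label{P:field}
Let $T$ be a minimal isometric exchange and let $r$ be a measurable function with a positive lower bound. Assume that either
\begin{itemize}
\item[(I)] $r$ is almost continuous, or
\item[(II)] $\lambda$ has finitely many ergodic components.
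\end{itemize}
Let $c>0$ and let $\mu$ be an area on $S_T$ of total mass $c\int r\,d\lambda$. Then the special flow with roof $r$ over $(T,c\lambda)$ has a minimal model on $(S_T,\mu)$, which is uniquely ergodic if $T$ is.
\end{proposition}

\begin{proof}
Dividing $\mu$ by $c$, we assume $c=1$. For $h\geq0$ on $S_T$ put $\bar h(x)=\int_0^1h(x,t)\,dt$. We look for a positive analytic function $h=\sum_{n\geq0}h_n$ with $\bar h\sim r$. Let $r\geq2c_0>0$.

\smallskip
\emph{Step 1: a term which ensures completeness.} Put $A=C\setminus D$. The sets $T^{-j}A$, $j\geq0$, are compact, disjoint and null. For $k\geq1$ choose an open neighbourhood $O_k$ of $A$, within distance $2^{-k}$ of $A$, such that the sets $T^{-j}O_k$, $0\leq j<2^k$, are disjoint and have total measure less than $2^{-k}$. Take a continuous $\alpha_k:C\to[0,1]$ supported in $O_k$ and equal to $1$ on $A$. Then
\[
\alpha_k\sim2^{-k}\sum_{j<2^k}\alpha_k\circ T^j\leq2^{-k},
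\]
with a transfer function which vanishes outside those sets. By the Borel--Cantelli lemma the transfer functions can be summed. So $\sum\alpha_k$ is cohomologous to an almost continuous function with values in $[0,1]$. Define $\alpha_k'$ in the same way from $C\setminus T(D)$ and $T^{-1}$.

Let $\chi_k\geq0$ be continuous, of integral $1$ and supported in $(2^{-k-1},2^{-k})$. The sum
\[
f_0(x,t)=\sum_{k\geq1}\bigl(\alpha_k(x)\chi_k(1-t)+\alpha_k'(x)\chi_k(t)\bigr)
\]
is locally finite on $S_T$, hence continuous. Choose an analytic $h'$ with $1<h'-f_0<2$. Then $\overline{h'}\sim p$ for an almost continuous $p$ with $1\leq p\leq4$. Put $h_0=c_0h'/4$ and $r_0=r-c_0p/4$. We have $r\sim\bar h_0+r_0$ and $r_0\geq c_0$, and $h_0$ is $\omega_T$-integrable.

For any analytic $h\geq h_0$, the vector field $X_T/h$ is complete. Indeed, crossing a segment $\{x\}\times(0,1)$ takes time at least $c_0/4$. A positive semiorbit which crosses only finitely many such segments ends along one with $x\in A$, and there $\int^1h(x,t)\,dt$ diverges. Negative semiorbits are treated in the same way.

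\smallskip
\emph{Step 2: pushing the remainder to infinity.} Embed $S_T$ properly and analytically in $\R^N$. Choose closed rectangles $U_n=I_n\times J_n\subset C\times(0,1)$, $n\geq1$, with $U_n$ outside the closed ball of radius $3n$. If $\mu(S_T)=\infty$, the ends of infinite $\mu$-area form a nonempty closed set $E_\infty$. In that case we require that every neighbourhood of an end in $E_\infty$ contain infinitely many $U_n$, and that the $U_n$ accumulate at no other end.

Write $\|f\|_0=\int\min(|f|,1)\,d\lambda$. Let $k_n(x)\geq0$ be the first time at which the orbit of $x$ is in $I_n$. It is finite almost everywhere by Lemma~\ref{L:basic}. Put
\[
L_nf(x)=\sum_{0\leq j<k_n(x)}f(T^jx).
\]
If $f\geq0$, then $f-L_nf+(L_nf)\circ T$ is nonnegative and vanishes outside $I_n$. The operator $L_n$ preserves almost continuity, and it is continuous in measure. Fix $0<\varepsilon_n<2^{-n}$ such that $\|f\|_0<\varepsilon_n$ implies $\|L_nf\|_0<2^{-n}$.

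For $n\geq1$ we construct constants $c_n>0$, analytic functions $h_n\geq0$, and measurable functions $r_n\geq c_n$ and $w_n$, such that
\begin{equation}\label{E:ind}
r_{n-1}=\bar h_n+r_n+w_n-w_n\circ T,\qquad\|r_n\|_0<\varepsilon_{n+1},
\end{equation}
and $\|w_n\|_0<2^{1-n}$ for $n\geq2$. In case (I), each $r_n$ will be almost continuous, as $r_0$ is.

Choose $c_n$ with $2c_n<\min(c_{n-1},\varepsilon_{n+1}/2)$, and put
\[
u=L_n(r_{n-1}-2c_n),\qquad q=r_{n-1}-2c_n-u+u\circ T.
\]
Then $q\geq0$ vanishes outside $I_n$, and $\|u\|_0<2^{-n}$ if $n\geq2$. Let $0<\theta<\min(c_n,2^{-n})$ be small. Choose a continuous $f\geq0$, supported in the interior of $I_n$, with $\|q-f\|_0<\theta$. In case (I) we take $f\leq q$. In case (II) we approximate a truncation of $q$ in $L^1$, so that $\|(f-q)^+\|_1<\theta$. If $\int r=\infty$, then $\int q=\infty$ by (F3), because $\bar h_0,\dots,\bar h_{n-1}$ are integrable. In that case we also require $\int f\geq2$.

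Take a continuous $\chi\geq0$ of integral $1$, supported in the interior of $J_n$. Extend the function $f(x)\chi(t)$ from $S_T$ to a continuous $G\geq0$ on $\R^N$, with compact support outside the ball of radius $3n$. The functions
\[
G_\sigma(\zeta)=(\pi\sigma)^{-N/2}\int_{\R^N}G(y)\exp\Bigl(-\sigma^{-1}\sum_i(\zeta_i-y_i)^2\Bigr)\,dy
\]
are entire and are nonnegative on $\R^N$. As $\sigma\to0$ they tend to $G$ uniformly on $\R^N$. They also tend to $0$ uniformly on the complex ball $|\zeta|\leq n$, where the real part of the sum of squares is at least $3n^2$. Put $h_n=G_\sigma$, with $\sigma$ so small that both errors are less than $\theta$. Then $|\bar h_n-f|<\theta$.

The function $e=c_n+q-\bar h_n$ satisfies $e\geq c_n-\theta-(f-q)^+$. In case (I) it is nonnegative, and we put $v=0$. In case (II), for small $\theta$, Lemma~\ref{L:fill} gives $v\geq 0$ with $e+v-v\circ T\geq0$ and $\lambda\{v>0\}\leq2\theta/c_n$. Define
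\[
r_n=c_n+e+v-v\circ T,\qquad w_n=u-v.
\]
The identity in \eqref{E:ind} holds, and $\|r_n\|_0\leq2c_n+2\theta+4\theta/c_n$. A sufficiently small $\theta$ gives all the required bounds.

\smallskip
\emph{Step 3: conclusion.} The series $\sum_{n\geq1}h_n$ converges locally uniformly on $\mathbb C^N$. So $h=\sum_{n\geq0}h_n$ is analytic on $S_T$, and $h\geq h_0$. In measure, $r_n\to0$ and $\sum w_n$ converges. Summing \eqref{E:ind} gives $\bar h\sim r$.

The vector field $X=X_T/h$ is complete, analytic and minimal, and it preserves $h\omega_T$. The map $(x,t)\mapsto(x,\int_0^th(x,s)\,ds)$ identifies its flow with the special flow with roof $\bar h$. By (F3) this is isomorphic to the given special flow. An $X$-invariant measure which is finite on compact sets has the form $h\cdot(\beta\times dt)$, with $\beta$ finite and $T$-invariant. Hence $X$ is uniquely ergodic if $T$ is.

The areas $h\omega_T$ and $\mu$ have the same total mass. Suppose that it is infinite. Then $\int_{U_n}h_n\omega_T\geq1$ for every $n\geq 1$, whereas $h\leq h_0+1$ outside $\bigcup U_n$. So the ends of infinite area for $h\omega_T$ are exactly those of $E_\infty$. In all cases, Lemma~\ref{L:moser} carries $X$ to the required model.
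\end{proof}

\section{Proofs of Theorems~\ref{T:finite} and~\ref{T:infinite}}\label{S:proofs}

\subsection{The necessary conditions}\label{SS:nec}
Let $X$ be a minimal model of $\Psi$ on $(S,\mu)$. It has no zeros and no closed orbits, so $\Psi$ is aperiodic. Take a compact transverse arc and identify its interior with $I=(0,1)$ by the normalized flux of $\mu$. Every orbit meets $I$ infinitely often. As in Lemma~\ref{L:basic}, the points of $I$ which fail to return, in either direction, form a null set. So the return map $T$ is a local isometry on an open set $D\subset I$ of full measure. The flow $\Psi$ is a special flow over $T$, and is therefore conservative.

\begin{lemma}\label{L:finite}
If $S$ has finite genus $g$, then $T$ agrees almost everywhere with an exchange $\hat T$ of at most $4g+2$ intervals, possibly with flips. If $S$ is orientable, $\hat T$ has no flips and its suspension has total genus at most $g$.
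\end{lemma}

\begin{proof}
Exhaust $D$ by an increasing sequence of sets $A_n$, each a finite union of disjoint closed intervals. Suppose that $A_n$ has $b$ of them. A thin flow box around the arc, together with the $b$ strips swept out by these intervals until they return, is a compact subsurface of $S$. Its Euler characteristic is $1-b$, so it has $f\geq b+1-2g$ boundary circles.

Apart from at most two circles, which contain the lateral sides of the box, each boundary circle contains a positive even number of the $2b$ sides of the strips. Let $f_2$ be the number of these with exactly two. Then $2b\geq2f_2+4(f-2-f_2)$, whence $f_2\geq b-2-4g$.

Collapse the complements of $A_n$ and of $T(A_n)$, and rescale to length $1$. This turns $T|_{A_n}$ into an exchange $\hat T_n$ of $b$ intervals. Each of the $f_2$ circles gives one of its $b-1$ division points at which it is continuous. So $\hat T_n$ has at most $4g+1$ discontinuities. The collapsing maps tend uniformly to the identity, hence $\hat T_n\to T$ in measure. Along a subsequence the signed permutations of the intervals of continuity are constant and their lengths converge. The limit is $\hat T$.

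If $S$ is orientable, there are no flips. The permutation of $\hat T$ is that of a subfamily of the strips above. The box together with this subfamily lies in $S$, and its genus is the total genus of the suspension of $\hat T$.
\end{proof}

If $\Psi$ is ergodic and $g$ is finite, Lemma~\ref{L:finite} and (F4) show that $\Psi$ is loosely Kronecker. If $S$ is orientable, Katok's bound \cite{Ka} (see also \cite[Section~14.7]{KH}) says that $\hat T$ has at most $g$ nonatomic ergodic invariant probabilities. Since $\lambda$ is aperiodic, it is a combination of them. By (F4), $\Psi$ is then a disjoint union of at most $g$ loosely Kronecker flows.

\subsection{Completing the proof of Theorem~\ref{T:infinite}}
Let $\Psi$ be aperiodic and conservative, and take $T$ and $r$ from Proposition~\ref{P:main}. Identify $S_T$ with $S$ by an analytic diffeomorphism. The roof is locally constant on an open set of full measure, so case (I) of Proposition~\ref{P:field} gives the model. \qed

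\subsection{Completing the proof of Theorem~\ref{T:finite}}
Let $S_0$ be the once punctured closed surface with the genus and orientability of $S$. We use the following known minimal isometric exchanges $T$, with finitely many bands and with $S_T$ homeomorphic to $S_0$.

If $S$ is nonorientable of genus $g\geq4$, a uniquely ergodic one is given by \cite[Theorem~6.1 and its proof]{EPS}, which builds on \cite{LS}.

If $S$ is orientable, consider the interval exchanges without flips which reverse the order of $2g$ intervals. Their suspensions have genus $g$ and one marked point. Among those without saddle connections, some are uniquely ergodic \cite{Ma,Ve}, and some have exactly $g$ ergodic invariant probabilities \cite[Section~8]{Yo}. (The first examples with $g$ measures are due to Sataev \cite{Sa}; see also \cite{Fi}.) The suspended foliation of $S_0$ is minimal, and we let $T$ be its return map to a transverse circle.

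Suppose now that $\Psi$ is a disjoint union of loosely Kronecker flows $\Psi_1,\dots,\Psi_k$. In case (1) we have $k=1$, and we take $T$ uniquely ergodic. In case (2) we have $k\leq g$, and we take $T$ with $g$ ergodic probabilities. Let $\beta_1,\dots,\beta_k$ be distinct ergodic invariant probabilities of $T$. By (F4), $\Psi_i$ is a special flow over $(T,b_i\beta_i)$, for some $b_i>0$ and some roof $r_i$. Apply Lemma~\ref{L:fill} to $r_i-\varepsilon$, where $0<\varepsilon<\int r_i\,d\beta_i$. Together with (F3), this lets us assume that $r_i$ has a positive lower bound.

The $\beta_i$ are mutually singular. So $\Psi$ is a special flow over $(T,\sum b_i\beta_i)$, with a roof which has a positive lower bound. By Lemma~\ref{L:basic} we may assume that this measure is a multiple of $\lambda$. Lemma~\ref{L:punct}, with $E_0$ a single end of $S$, replaces $T$ by a restriction whose suspension is homeomorphic, and hence analytically diffeomorphic, to $S$. Case (II) of Proposition~\ref{P:field} gives the model. \qed

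\appendix

\section{Proof of Lemma~\ref{L:moser}}\label{A:moser}

Let $\mu_0$ and $\mu_1$ be the two areas. Under the stated hypotheses, the theorem of Greene and Shiohama \cite{GS}, including its nonorientable version, gives a $C^\infty$ diffeomorphism $\Phi_0$ with $\Phi_0^*\mu_1=\mu_0$. We regard areas as odd $2$-forms, that is, as forms on the orientation cover which change sign under the deck involution. Fix a complete Riemannian metric.

Let $\Phi_1$ be an analytic diffeomorphism close to $\Phi_0$ in the strong $C^1$ topology, and put $\mu'=\Phi_1^*\mu_1$. Join the identity to $\Phi_0^{-1}\circ\Phi_1$ along short geodesics. The homotopy formula gives $\mu'-\mu_0=d\gamma$, where $\gamma$ is a smooth odd $1$-form which can be made arbitrarily small in the strong $C^0$ topology. We may thus assume that $\mu'>\mu_0/2$ and that $|\gamma|<|\mu_0|$ at every point.

Analytic forms compute the de Rham cohomology of an analytic manifold \cite{Ca,Gr}. Apply this on the orientation cover and take odd parts. Since $d\gamma$ is analytic, we get $\gamma=\gamma_1+db$, with $\gamma_1$ analytic and $b$ a smooth odd function. Replace $b$ by an analytic odd function close to it in the strong $C^1$ topology. This makes $\gamma$ analytic, while keeping $d\gamma$ and the inequality $|\gamma|<|\mu_0|$.

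We finish with Moser's argument. For $0\leq t\leq1$ put $\omega_t=\mu_0+t\,d\gamma>\mu_0/2$, and define a vector field $V_t$ by $\iota_{V_t}\omega_t=-\gamma$. It is analytic and $|V_t|<2$. It therefore generates analytic diffeomorphisms $\varphi_t$, $0\leq t\leq1$, and these satisfy $\varphi_t^*\omega_t=\mu_0$. Hence $(\Phi_1\circ\varphi_1)^*\mu_1=\mu_0$. \qed

\end{document}
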